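\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Skew}{\operatorname{Skew}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dc}{\operatorname{dc}}
\newcommand{\bdc}{\underline{\operatorname{dc}}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Orb}{\mathcal O}

\title{A short proof of the $2n-1$ bound\\on the determinant boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
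\begin{document}
\maketitle

\begin{abstract}
In November 2026, Sheshadri exhibited, for every $n\ge10$, a component
of the boundary of the determinant orbit whose form has border
determinantal complexity $n$ and exact determinantal complexity at least
$2n-1$. The same paper proves this bound for the odd-skew forms of
Landsberg, Manivel, and Ressayre. Its proof uses divisor class groups,
a classification of maximal Cohen--Macaulay modules, depth calculations,
and decompositions into Schur modules.

We prove the whole theorem, for the same forms, without these tools.
For a normal hypersurface, the bound $2n-1$ needs only corank one at the
origin: the matrix then yields two orthogonal Krylov spaces of dimension
at least $n-1$. For the Koszul forms, corank one at the origin follows by
counting the entries of one homogeneous part of the adjugate. The
component statement follows from the exactness of the Koszul complex.
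\end{abstract}

\section{Introduction}\label{sec:intro}

Valiant's permanent-versus-determinant problem~\cite{Val} asks how large
a determinant must be to express a given polynomial $f$. We work over
$\C$. A \emph{representation} of $f$ is a square matrix $M$ of
polynomials of degree at most one with $\det M=f$. The least size of a
representation is the \emph{determinantal complexity} $\dc(f)$. The
\emph{border determinantal complexity} $\bdc(f)$ is the least size for
which $f$ is a coefficientwise limit of such determinants. Thus
$\deg f\le\bdc(f)\le\dc(f)$.

The geometric approach of Mulmuley and Sohoni~\cite{MS} works with the
closure of the orbit $\Orb_n=\GL_{n^2}\cdot\det_n$, and so measures
border complexity. A \emph{boundary component} is an irreducible
component of $\overline{\Orb_n}\setminus\Orb_n$. A homogeneous
polynomial, or \emph{form}, is \emph{concise} if its first partial
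derivatives are linearly independent. For odd $n\ge3$, Landsberg,
Manivel, and Ressayre~\cite[Proposition~3.5.1]{LMR} found a concise form
$Q_{n,0}$ whose orbit closure is a boundary component, and deduced that
$\bdc(Q_{n,0})<\dc(Q_{n,0})$. Sheshadri introduced the padded Koszul
forms $\mathcal K_{2,k}$ and showed that the gap can grow linearly.
Both families are defined in Section~\ref{sec:forms}.

\begin{theorem}[{Sheshadri~\cite[Theorem~1.1]{She}}]\label{thm:main}
Let $F=\mathcal K_{2,n-10}$ with $n\ge10$, or $F=Q_{n,0}$ with $n\ge3$
odd. Then $F$ is a form of degree $n$, concise in $n^2$ variables, its
orbit closure is a boundary component, and
\[
 \bdc(F)=n,\qquad \dc(F)\ge2n-1.
\]
\end{theorem}

The proof in~\cite{She} is the only earlier one we know. Other recent
methods either bound border complexity as well~\cite[Theorem~1.2]{Ju},
\cite{Lem}, or require, like~\cite{ABV}, a singular locus of codimension
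above four~\cite[Theorem~1.4]{Ju}. Neither kind separates the two
complexities of these forms.

\subsection{Our contributions}

We give a shorter and more elementary proof of all of
Theorem~\ref{thm:main}. The lower bound in~\cite{She} assumes that the
cokernel of $M$ is free over the hypersurface ring. We replace this by a
condition on one constant matrix. Call $M$ \emph{regular} if $M(0)$ has
corank one.

\begin{theorem}\label{thm:krylov}
Let $f\in\C[x_1,\ldots,x_N]$ be a form of degree $n\ge2$ such that
$\C[x_1,\ldots,x_N]/(f)$ is a normal domain. Every regular
representation of $f$ has size at least $2n-1$.
\end{theorem}

For the Koszul forms, \cite[Section~6]{She} computes the class group,
applies the classification of rank-one maximal Cohen--Macaulay modules
over the generic determinant, and excludes two reflexive modules by
depth and Ext calculations. We need only the next statement, which we
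prove by inspecting the lowest-order terms of the adjugate.

\begin{theorem}\label{thm:regular}
For $k\ge0$, every representation of $\mathcal K_{2,k}$ is regular.
\end{theorem}

The component proof also becomes shorter. One orthogonally invariant
polynomial replaces the singular and multiplicity loci used
in~\cite[Sections~8 and~10]{She} to constrain the stabilizer. A diagram
chase replaces the Pieri decompositions, and an extension lemma replaces
the block-by-block treatment of the padding.

Several ingredients are not ours. From~\cite{She} we take the remark that
a congruence of degree below $\deg f$ is an identity, the use of
factoriality for $Q_{n,0}$, the proof of Lemma~\ref{lem:kernel}, the
trace test in Proposition~\ref{prop:basic}, and the plan of splitting the
stabilizer by bidegree and intersecting kernels.
Section~\ref{subsec:skewstab} condenses the proof in~\cite{She} of the
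result of~\cite{LMR} and is included for completeness. The
expansion~\eqref{eq:moments} is that of Chatterjee, Kumar, and
Volk~\cite[Section~3]{CKV}, and our Krylov spaces are the reachability
and observability spaces of linear systems theory. The codimension-four
argument in Section~\ref{sec:koszul} goes back to von zur
Gathen~\cite{vzG}. The other theorems of~\cite{National}, such as the
component count, are not treated here.

\subsection{Organization of the paper}

After an overview in Section~\ref{sec:overview},
Section~\ref{sec:forms} defines the forms and proves conciseness and
$\bdc(F)=n$. Section~\ref{sec:krylov} proves Theorem~\ref{thm:krylov}.
Sections~\ref{sec:skew} and~\ref{sec:koszul} deduce $\dc(F)\ge2n-1$ for
the two families, and Section~\ref{sec:components} proves the component
statement. Section~\ref{sec:questions} closes with open questions.

\section{Proof overview}\label{sec:overview}

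Consider the smallest case, the cubic $f=x^TSx$ with $x\in\C^3$ and $S$
symmetric. A regular representation of size $m$ provides a row $b$, a
column $c$, and a matrix $D$ of size $m-1$, all linear, such that $bc=0$,
$bDc=-f$, and $f$ divides every $bD^jc$. On $f=0$, the rows $b,bD$
therefore annihilate the columns $c,Dc$. If $Dc$ were proportional to $c$
there, normality would make the factor a linear form $\gamma$. The
quadratic relation $Dc=\gamma c$ would then hold identically, giving
$f=-\gamma bc=0$. So both pairs are independent and $m-1\ge4$.

To prove regularity for the odd-skew forms, we restrict them to six
variables, where unique factorization is easy to see. For a Koszul form,
suppose that $M(0)$ has corank $s\ge2$. Then $\adj M$ vanishes on the
main component of the singular locus. This forces the part of $\adj M$
that computes $n^2-5$ independent partial derivatives to lie in an
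$s\times s$ block. Hence $s\ge n$, which would place the form in
$\Orb_n$.

Finally, $\Stab(\det_n)$ has dimension $2n^2-2$. For the component
statement it therefore suffices to show that $\dim\Stab(F)\le2n^2-1$.

\section{Two families of boundary forms}\label{sec:forms}

\subsection{Preliminaries}

We use the following classical facts.
\begin{enumerate}
\item[(F1)] A linear automorphism of $\Mat_q$ preserving $\det_q$ up to
a scalar is $X\mapsto gXh$ or $X\mapsto gX^Th$ with $g,h\in\GL_q$
(Frobenius~\cite{Fro}). Thus the Lie algebra of $\Stab(\det_q)$ consists
of the maps $X\mapsto a^TX+Xb$, with $a,b$ traceless and uniquely
determined.
\item[(F2)] Every component of the locus where a square polynomial
matrix has corank at least two has codimension at most four~\cite{EN}.
\item[(F3)] Over $\C[v_1,\ldots,v_d]$, the Koszul complex
$\Lambda^0\to\Lambda^1\to\cdots\to\Lambda^d$, with differential
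$v\wedge{}$, is exact except at $\Lambda^d$~\cite[Chapter~17]{Eis}.
\item[(F4)] If a monic polynomial has coefficients in a normal domain,
so do its monic factors over the fraction field. A hypersurface is normal
if its singular locus has codimension at least three in the ambient
affine space (Serre). A Noetherian domain $R$ is factorial, hence normal,
if $R[1/x]$ is factorial for some prime element $x$ (Nagata).
See~\cite[Chapters~4, 18, 19]{Eis}.
\end{enumerate}
We also use Jacobi's formula $\partial\det M=\tr(\adj M\cdot\partial M)$
and the conciseness of $\det_q$. Over a factorial domain, a matrix of
rank one is a product $uw^T$ of vectors over that domain: take for $u$ a
nonzero column divided by the gcd of its entries.

\begin{lemma}\label{lem:schur}
Let $N$ be a square matrix of corank $r\ge1$, and let the columns of
$\beta$ and $\alpha$ be bases of $\ker N$ and $\ker N^T$. There is
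$c\ne0$ such that, for every $E$ and $\psi=\alpha^TE\beta$,
\[
 \det(N+tE)=ct^r\det\psi+O(t^{r+1}),\qquad
 \adj(N+tE)=ct^{r-1}\beta\adj(\psi)\alpha^T+O(t^r).
\]
\end{lemma}
\begin{proof}
After a change of bases $N=\operatorname{diag}(0,I)$, and the first
formula is clear. Differentiating it with respect to $E$ gives the
second.
\end{proof}

\begin{lemma}\label{lem:frobenius}
Let $\phi,\psi$ be linear maps from a vector space to $\Mat_q$, with
$\phi$ onto and $\det\psi=c\det\phi$, $c\ne0$. Then $\psi=g\phi h$ or
$\psi=g\phi^Th$ with $g,h\in\GL_q$.
\end{lemma}
\begin{proof}
The function $\det\phi$ is constant along $\ker\psi$, and $\det_q$ is
concise, so $\ker\psi\subseteq\ker\phi$. Comparing dimensions, the
kernels are equal and $\psi$ is onto. Apply (F1).
\end{proof}

\subsection{Leading coefficients}

We view matrices as bilinear forms on $\C^n$. Let $L\subset\Mat_n$ be one
of the following spaces, and let $q$ be its generic corank.

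\emph{Odd-skew case.} Here $n\ge3$ is odd, $L=\Skew_n$, and $q=1$. The
vector $p=p(A)$ of signed maximal Pfaffians of $A$ satisfies $Ap=0$ and
$\adj A=pp^T$. For each $x\ne0$, the generic skew matrix that kills $x$
has kernel $\C x$.

\emph{Koszul case.} Here $n=10+k$, $V=\C^5$, and
$\C^n=\Lambda^2V\oplus\C^k$ with its standard basis. The space $L$
consists of the symmetric forms
\[
 A(v)\bigl((\omega,z),(\omega',z')\bigr)
 =\vol(v\wedge\omega\wedge\omega'),\qquad v\in V.
\]
For $v\ne0$ the kernel is $P_v=(v\wedge V)\oplus\C^k$, so $q=k+4=n-6$.

In both cases put
\[
 F(A,Y)=[t^q]\det(A+tY),\qquad A\in L,\quad Y\in\Mat_n,
\]
where $[t^q]$ extracts the coefficient of $t^q$. This polynomial has
bidegree $(n-q,q)$. When $A$ has corank $q$, Lemma~\ref{lem:schur} gives
\begin{equation}\label{eq:fiber}
 F(A,Y)=c\,\det\nolimits_q\bigl(Y|_{\ker A}\bigr),
\end{equation}
where $c\ne0$ depends only on $A$ and on a basis of its kernel.

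\begin{lemma}[{cf.~\cite[Proposition~3]{LM}}]\label{lem:kernel}
We have $Y|_{\ker A}=0$ for all $A\in L$ of corank $q$ if and only if
$Y\in L$.
\end{lemma}
\begin{proof}
In the odd-skew case the condition says that $x^TYx=0$ for all $x$. In
the Koszul case, elements of $L$ satisfy it because $v\wedge v=0$.
Conversely, the spaces $v\wedge V$ span $\Lambda^2V$, so the blocks of
$Y$ involving $\C^k$ vanish. The multilinear form
$Y(x_1\wedge x_2,x_3\wedge x_4)$ vanishes when two adjacent arguments
agree. It is therefore alternating, and equals
$\vol(v\wedge x_1\wedge\cdots\wedge x_4)$ for some $v$.
\end{proof}

Thus $F$ is a form on the $n^2$-dimensional space $L\oplus\Mat_n/L$, and
we may let $Y$ range over any complement of $L$. In the odd-skew case,
taking $Y=S$ symmetric gives $F=p^TSp=Q_{n,0}$. In the Koszul case,
removing a factor $t$ from each of the last $k$ columns of $A+tY$ gives
the definition of $\mathcal K_{2,k}$ in~\cite[Section~3]{She}.

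\subsection{Conciseness and boundary membership}

\begin{proposition}\label{prop:basic}
For generic $Y$, the form $F(\cdot,Y)$ is concise on $L$. The form $F$ is
concise on $L\oplus\Mat_n/L$ and lies in
$\overline{\Orb_n}\setminus\Orb_n$. In particular, $\bdc(F)=n$.
\end{proposition}
\begin{proof}
The form $F(\cdot,I)$ is nonzero by~\eqref{eq:fiber}, since $I$ is
nondegenerate on the kernel of a real matrix. The group $\SO(n)$,
respectively $\SO(5)$, acts on $\C^n$ by orthogonal matrices, and
conjugation by them preserves $L$ and $F(\cdot,I)$. The directions along
which $F(\cdot,I)$ is constant thus form a proper invariant subspace of
$L$. This subspace is zero, because the representation $\Skew_n$,
respectively $V$, is irreducible. Conciseness is an open condition, so
the first claim follows.

If the derivative of $F$ in a direction $(A_0,Y_0)$ vanishes, its two
parts vanish separately, having different bidegrees. Then $A_0=0$ by the
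first claim, and $Y_0\in L$ by~\eqref{eq:fiber} and
Lemma~\ref{lem:kernel}.

With $Y$ in a complement of $L$, the forms $t^{-q}\det(A+tY)$ lie in
$\Orb_n$ for $t\ne0$ and tend to $F$. The linear vector field
$\delta A=qA$, $\delta Y=-(n-q)Y$ annihilates $F$ and has trace
$n\bigl(\dim L-n(n-q)\bigr)<0$. By (F1), every linear vector field
annihilating $\det_n$ has trace zero. Hence $F\notin\Orb_n$.
\end{proof}

\section{A lower bound from Krylov spaces}\label{sec:krylov}

\begin{proof}[Proof of Theorem~\ref{thm:krylov}]
Let $M$ be regular of size $m$. After constant row and column operations
that preserve the determinant,
\[
 M=\begin{pmatrix}a&b\\c&I-D\end{pmatrix},
\]
where $D$ has size $m-1$ and the entries of $a,b,c,D$ are linear forms.
Eliminating $I-D$ gives the identity of power series
$a-\sum_{j\ge0}bD^jc=f/\det(I-D)$. The term $bD^jc$ is homogeneous of
degree $j+2$, and $\det(I-D)$ has constant term one. Therefore
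\begin{equation}\label{eq:moments}
 bD^jc=0\quad(j<n-2),\qquad bD^{n-2}c=-f,\qquad
 f\mid bD^jc\quad(j\ge0).
\end{equation}
Work over the fraction field of $R=\C[x_1,\ldots,x_N]/(f)$. There the
span of the rows $bD^j$ annihilates the span of the columns $D^jc$, so
their dimensions add up to at most $m-1$. It suffices to show that each
is at least $n-1$. By transposition we need only treat the columns.

Suppose that their span has dimension at most $n-2$. The minimal
polynomial of the vector $c$ under $D$ then has degree at most $n-2$. It
is a monic factor of the characteristic polynomial of $D$, so its
coefficients lie in $R$ by (F4). After multiplying by a power of $D$, we
obtain polynomials $\gamma_j$ with
\[
 D^{n-2}c\equiv\sum_{j<n-2}\gamma_jD^jc\pmod f.
\]
The homogeneous part of degree $n-1$ of this congruence is an equality,
since $\deg f=n$. Multiplying that equality by $b$ and
using~\eqref{eq:moments} gives $f=0$, a contradiction.
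\end{proof}

Normality cannot be omitted. The cubic $ax^2+bxy+cy^2$, which is singular
along $x=y=0$, has a regular representation of size
three~\cite[Section~4.1]{She}.

\section{Odd-skew forms and a factorial restriction}\label{sec:skew}

The link between unique factorization and determinants is classical;
see~\cite{AS}. We need the following case.

\begin{lemma}\label{lem:factorial}
Let $f$ be a nonconstant form whose hypersurface ring $R$ is a factorial
domain. Then every representation $M$ of $f$ is regular.
\end{lemma}
\begin{proof}
Some partial derivative of $f$ is nonzero in $R$, so $\adj M$ is nonzero
over $R$ by Jacobi's formula. As $M$ is singular over $R$, the adjugate
has rank one there. Hence $\adj M\equiv uw^T\pmod f$ for polynomial
vectors $u,w$ that are nonzero modulo $f$. From $Muw^T\equiv0$ we get
$Mu=fz$ for a polynomial vector $z$. Multiplying by $\adj M$ and
cancelling $f$ gives $u=(\adj M)z\equiv u\,(w^Tz)$. Thus $w^Tz\equiv1$,
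and $w(0)\ne0$. By symmetry $u(0)\ne0$. So $\adj M(0)\ne0$, while
$\det M(0)=0$.
\end{proof}

\begin{proposition}\label{prop:skew}
For odd $n\ge3$, we have $\dc(Q_{n,0})\ge2n-1$.
\end{proposition}
\begin{proof}
Write $n=2e+1$. As in an example of Buchsbaum and Eisenbud~\cite{BE},
restrict $A$ so that its only nonzero entries above the diagonal are
\[
 A_{2i,2i+1}=x,\qquad A_{2i-1,2i}=y,\qquad A_{i,n+1-i}=z
 \qquad(1\le i\le e).
\]
The Pfaffian $p_i$ is a signed sum over the perfect matchings of the
indices other than $i$. If $1$ is deleted, then $n$ must be matched with
$n-1$, next $2$ with $3$, next $n-2$ with $n-3$, and so on. Hence
$p_1=\pm x^e$, and symmetrically $p_n=\pm y^e$. The Pfaffian $r=p_{e+1}$
satisfies $r(0,0,z)=\pm z^e$. Keeping only the three corresponding
diagonal entries of $S$ restricts $Q_{n,0}$ to
\[
 g=s_1x^{2e}+s_2y^{2e}+s_3\,r(x,y,z)^2.
\]
Both $g$ and $g|_{x=0}$ are linear in the $s_i$ with coprime
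coefficients, so both are irreducible. Thus
$R=\C[x,y,z,s_1,s_2,s_3]/(g)$ is a domain in which $x$ is prime. Solving
for $s_1$ gives $R[1/x]=\C[x^{\pm1},y,z,s_2,s_3]$, so $R$ is factorial
by (F4). Lemma~\ref{lem:factorial} and Theorem~\ref{thm:krylov} now give
$\dc(Q_{n,0})\ge\dc(g)\ge2n-1$.
\end{proof}

\section{Regularity of the padded Koszul forms}\label{sec:koszul}

Put $f(v,Y)=F(A(v),Y)$, with $Y$ ranging over all of $\Mat_n$. Its
bidegree is $(6,q)$. A representation of $\mathcal K_{2,k}$ pulls back
to a representation of $f$ with the same size and constant term. Let
\[
 \Sigma=\{(v,Y):v\ne0,\ \rank(Y|_{P_v})\le q-2\}.
\]
Restriction to $P_v$ is a surjection of vector bundles over
$V\setminus\{0\}$. So $\Sigma$, like the variety of $q\times q$ matrices
of rank at most $q-2$, is irreducible of codimension four.
By~\eqref{eq:fiber},
\begin{equation}\label{eq:sing}
 \operatorname{Sing}\{f=0\}\subseteq\Sigma\cup\{v=0\},
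\end{equation}
and $\{v=0\}$ has codimension five. By (F4) the hypersurface is normal.
Being a cone, it is connected, hence irreducible. Therefore
Theorems~\ref{thm:krylov} and~\ref{thm:regular} together give
$\dc(\mathcal K_{2,k})\ge2n-1$.

\subsection{Extension across the origin}

Let $T=\C[v_1,\ldots,v_5]$ and $\hat v=(v,0)\in V\oplus\C^k$. Let $K$ be
the matrix of the map $V\oplus\C^k\to\C^n$,
$(x,z)\mapsto(v\wedge x,z)$, whose image for $v\ne0$ is $P_v$. With
$A=A(v)$, the sequence
\begin{equation}\label{eq:koszul}
 T\xrightarrow{\ \hat v\ }T^{5+k}\xrightarrow{\ K\ }T^n
 \xrightarrow{\ A\ }T^n\xrightarrow{\ K^T\ }T^{5+k}
 \xrightarrow{\ \hat v^T\ }T
\end{equation}
is exact at its four inner terms. Indeed, for $k=0$ the volume form
identifies it, up to signs, with the complex in (F3). The padding adds
two identity maps $T^k\to T^k$.

\begin{lemma}\label{lem:extend}
Each of the following is the restriction to $P_v$ of a matrix $D(v)$
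with entries in $T$:
\begin{enumerate}
\item[(a)] a family of linear maps $a_v:P_v\to\C^n$, algebraic in
$v\ne0$;
\item[(b)] a family of bilinear forms $\Theta_v$ on $P_v$ of rank at
most one, algebraic in $v\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Regular functions on $V\setminus\{0\}$ are polynomials. In (a), the
matrix $a_vK$ is therefore polynomial. It kills $\hat v$, so it equals
$DK$ by~\eqref{eq:koszul}. In (b), the matrix of
$\Theta_v(K\,\cdot\,,K\,\cdot\,)$ is polynomial, has rank at most one,
and kills $\hat v$ on both sides. As $T$ is factorial, it equals
$\lambda\mu^T$ for polynomial vectors with
$\hat v^T\lambda=\hat v^T\mu=0$. By~\eqref{eq:koszul},
$\lambda=K^T\lambda'$ and $\mu=K^T\mu'$. Take $D=\lambda'\mu'^T$.
\end{proof}

\subsection{The lowest terms of the adjugate}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $M=M(v,0)+M'(Y)$ represent $f$, with $M'$ linear. The matrix $M(0)$
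is singular. Suppose that its corank $s$ is at least two.

\emph{Step 1: every monomial of $\adj M$ has degree at least $q-1$ in
$Y$.} The locus $\adj M=0$ contains the origin, so it has a component of
codimension at most four by (F2). By Jacobi's formula this component lies
in the singular locus, and by~\eqref{eq:sing} it is $\overline\Sigma$.
In particular, $\adj M(v,Y)=0$ whenever $Y$ has at most $q-2$ nonzero
entries. Hence no monomial of $\adj M$ involves $q-2$ or fewer entries
of $Y$.

Let $B$ be the part of $\adj M$ of degree $q-1$ in $Y$.

\emph{Step 2: every monomial of $B$ has degree at least six in $v$.}
Fix $v\ne0$. If $f(v,Y)\ne0$, then $M(v,tY)$ has determinant $t^qf(v,Y)$
and adjugate $O(t^{q-1})$, so its inverse has at most a simple pole at
$t=0$. The diagonal entries of its Smith form over $\C[t]$ are thus $1$
or $t$, and $M(v,0)$ has corank exactly $q$. Lemma~\ref{lem:schur} gives,
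for all $Y$,
\[
 f(v,Y)=c\det\psi(Y),\qquad B(v,Y)=c\,\beta\adj(\psi(Y))\,\alpha^T,
 \qquad \psi(Y)=\alpha^TM'(Y)\beta\in\Mat_q.
\]
So each entry $h$ of $B$ is the derivative of $c\det_q$ at $\psi(Y)$ in a
direction of rank at most one, independent of $Y$. By~\eqref{eq:fiber}
and Lemma~\ref{lem:frobenius}, $\psi(Y)$ is obtained from $Y|_{P_v}$ by a
linear isomorphism that preserves rank. Consequently $h(v,\cdot)$ is the
derivative of $f(v,\cdot)$, viewed as a function of $Y|_{P_v}$, in the
direction of a bilinear form $\Theta_v$ on $P_v$ of rank at most one.

Since $\det_q$ is concise, $\Theta_v$ is the unique solution of a linear
system. By Cramer's rule it is algebraic in $v\ne0$.
Lemma~\ref{lem:extend}(b) now gives polynomials $D_{ij}(v)$ with
\[
 h=\sum_{i,j}D_{ij}(v)\,\frac{\partial f}{\partial Y_{ij}}.
\]
These partial derivatives have degree six in $v$, which proves the claim.

\emph{Step 3: counting entries.} Let $B_6$ be the part of $\adj M$ of
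bidegree $(6,q-1)$. Take this bidegree in $M\adj M=(\adj M)M=fI$ and in
Jacobi's formula. By Steps~1 and~2, with $E_{ij}$ the matrix units,
\[
 M(0)B_6=B_6M(0)=0,\qquad
 \frac{\partial f}{\partial Y_{ij}}=\tr\bigl(B_6M'(E_{ij})\bigr).
\]
The first equations confine the values of $B_6$ to a space of dimension
$s^2$, so its entries span at most $s^2$ dimensions. The partial
derivatives lie in this span, and they span $n^2-5$ dimensions by
Proposition~\ref{prop:basic}. Hence $s^2\ge n^2-5>(n-1)^2$, and $s\ge n$.

Finally, apply Lemma~\ref{lem:schur} with $N=M(0)$ and $E=M-M(0)$. It
gives $t^nf=ct^s\det\psi+O(t^{s+1})$, now with $\psi$ an $s\times s$
matrix of linear forms in $(v,Y)$. Thus $s=n$ and $f=c\det\psi$. Restrict
$Y$ to a complement of $L$. Conciseness makes $\psi$ injective, hence an
isomorphism onto $\Mat_n$. Then $F\in\Orb_n$, contrary to
Proposition~\ref{prop:basic}.
\end{proof}

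\section{Boundary components}\label{sec:components}

By (F1), $\Orb_n$ has dimension $n^4-2n^2+2$. Its boundary is closed, has
smaller dimension, and contains the orbit of $F$. If
$\dim\Stab(F)\le2n^2-1$, this irreducible orbit has dimension at least
$n^4-2n^2+1$, so its closure is a boundary component. This inequality is
all that remains of Theorem~\ref{thm:main}.

The Lie algebra of $\Stab(F)$ consists of the linear vector fields
\[
 \delta A=\sigma(A)+\gamma(Y),\qquad \delta Y=H(A)+\rho(Y)
\]
on $L\oplus\Mat_n/L$ that annihilate $F$. The parts $\gamma$,
$(\sigma,\rho)$, and $H$ contribute in three different bidegrees, so each
annihilates $F$. Since $F(\cdot,Y)$ is concise for generic $Y$, we have
$\gamma=0$. Let $\mathfrak g_0$ be the space of pairs $(\sigma,\rho)$ and
$\mathfrak g_1$ the space of maps $H$ that occur. By~\eqref{eq:fiber},
$H\in\mathfrak g_1$ exactly when $H(A)|_{\ker A}=0$ for all $A$ of corank
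$q$. We must show that $\dim\mathfrak g_0+\dim\mathfrak g_1\le2n^2-1$.

In both cases we use the following remark. An endomorphism of an exterior
square that has every nonzero $x\wedge y$ as an eigenvector is scalar.
Indeed, these vectors span the space and form an irreducible set, which
must lie in one of the finitely many eigenspaces.

\subsection{The Koszul stabilizer}

\emph{The bound $\dim\mathfrak g_0\le25+2nk$.} There are $25$ parameters
in $\sigma$, so assume $\sigma=0$. For $v\ne0$, the maps $\exp(t\rho)$
preserve $\det(Y|_{P_v})$. By Lemma~\ref{lem:frobenius} they descend to
the bilinear forms on $P_v$. By (F1) there are unique traceless
endomorphisms $a_v,b_v$ of $P_v$ with
\[
 \rho(Y)(x,y)=Y(a_vx,y)+Y(x,b_vy)\qquad(x,y\in P_v).
\]
These two families depend linearly on $\rho$, and they determine it by
Lemma~\ref{lem:kernel}. By uniqueness, $a_v$ is algebraic in $v$ and
$a_{tv}=a_v$. Lemma~\ref{lem:extend}(a) gives $a_v=D(tv)|_{P_v}$ for all
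$t\ne0$, so $a_v$ is the restriction of the constant matrix $a=D(0)$.

This matrix preserves every $P_v$. It therefore preserves
$\bigcap_vP_v=\C^k$ and, for independent $v,w$, the space
$P_v\cap P_w=\C(v\wedge w)\oplus\C^k$. By the remark, $a$ is scalar on
$\C^n/\C^k$. Such matrices form a space of dimension $nk+1$, and the
trace condition excludes the identity. This leaves at most $nk$
parameters for $(a_v)$, and likewise for $(b_v)$.

\medskip
\emph{The bound $\dim\mathfrak g_1\le20n-26$.} The space $\mathfrak g_1$
consists of the matrices $H$ of linear forms in $v$ with $K^THK=0$,
modulo the $25$-dimensional subspace of those with values in $L$. We
chase such an $H$ through~\eqref{eq:koszul}.

First, $HK=AC$ for a polynomial matrix $C$. The first five columns of
$HK$ are quadratic, so we may take those of $C$ to be linear. The vector
$C\hat v$ is then quadratic, and $AC\hat v=HK\hat v=0$. Hence
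$C\hat v=Kw$, where we may take $w$ without constant term, say
$w=W\hat v$. Now $(C-KW)\hat v=0$, so $C-KW=DK$. Since $AK=0$, this gives
$(H-AD)K=0$, and therefore
\[
 H=AD+D'A.
\]
Taking linear parts, we may assume that $D$ and $D'$ are constant. Only
ten rows of $D$ and ten columns of $D'$ matter, and $(D,D')=(I,-I)$ gives
zero. So $\dim\mathfrak g_1\le(20n-1)-25$.

\medskip
The two bounds add up to $2n(k+10)-1=2n^2-1$.

\subsection{The odd-skew stabilizer}\label{subsec:skewstab}

Identify $\Mat_n/L$ with the symmetric matrices, so that $F=p^TSp$.

\medskip
\emph{The bound $\dim\mathfrak g_0\le n^2$.} Let $h(A)$ be the derivative
of $p$ at $A$ in the direction $\sigma(A)$. Then
$p^T\rho(S)p=-2p^TSh$. Take $S=E_{ii}$. Every vector is a multiple of
some $p(A)\ne0$, so the quadratic form $x^T\rho(E_{ii})x$ vanishes on
$x_i=0$ and is divisible by $x_i$. Cancelling $p_i$ shows that $h=Cp$ for
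a unique constant matrix $C$.

It suffices to show that the linear map $(\sigma,\rho)\mapsto C$ is
injective. If $C=0$, then $h=0$ and $\rho=0$. Differentiating $Ap=0$
gives $\sigma(A)p=0$. By density among the skew matrices that kill a
given $x$, we get $\sigma(A)x=0$ whenever $Ax=0$. If $A$ has rank two,
the skew form $\sigma(A)$ is therefore a multiple of $A$. By the remark,
$\sigma$ is a scalar $\lambda$. Euler's identity gives
$h=\frac{n-1}2\lambda p$, so $\lambda=0$.

\medskip
\emph{The bound $\dim\mathfrak g_1\le n^2-1$.} Write
$x^TH(A)x=\langle A,\omega(x)\rangle$, where $\omega(x)\in\Lambda^2\C^n$
is quadratic in $x$ and determines $H$. By the same density, this
functional vanishes on $\{A:Ax=0\}$, whose annihilator is $x\wedge\C^n$.
Thus $x\wedge\omega(x)=0$. By (F3), $\omega(x)=x\wedge Dx$ for a constant
matrix $D$, and $D=I$ gives zero.

\medskip
The two bounds again add up to $2n^2-1$. This completes the proof of
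Theorem~\ref{thm:main}.\qed

\section{Open questions}\label{sec:questions}

Theorem~\ref{thm:krylov} is sharp. The hypersurface
$x_1\cdots x_n+y_1\cdots y_n=0$ is normal, and the two-path
representation in~\cite[Section~4.2]{She} is regular of size $2n-1$. A
better bound for the boundary forms must therefore use more than
normality and regularity. Our argument does not determine their exact
complexities, and it leaves open the question in~\cite{She} of whether
the gap can be superlinear.

\end{document}
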